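\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\DY}{\mathrm{DY}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}^{2c}(\mathfrak{gl}_N)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\vac}{\mathbf{1}}
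\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Feigin--Frenkel theorem for the extended twisted $h$-Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the double $\DY_c$ of the extended twisted $h$-Yangian $\Y$, introduced by Bagnoli, Ko\v{z}i\'{c} and Zhang, at every level $c\in\CC$. Its completion is isomorphic to the completed tensor product of $\Y$ and the quantum affine algebra at the level $2c$. Its regular modules are exactly the $\phi$-coordinated modules for the Etingof--Kazhdan quantum vertex algebra which carry a commuting action of $\Y$. For every $c$, we find explicit free generators of the whole center of the completed double and of the whole algebra of invariants in $\Y$. At the critical level, the invariants form a maximal commutative subalgebra of $\Y$, and their image is maximal commutative in the orthogonal twisted $h$-Yangian.
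\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The twisted $q$-Yangians of Molev, Ragoucy and Sorba \cite{MRS} are coideal subalgebras of the quantum affine algebra of $\mathfrak{gl}_N$, presented by a reflection equation of Sklyanin type \cite{S}. Bagnoli, Ko\v{z}i\'{c} and Zhang \cite{BKZ} recently connected them with the Etingof--Kazhdan quantum vertex algebra \cite{EK}. They consider the extended twisted $h$-Yangian $\Y=\Y_{N,h}^{\rm tw}$ and a double $\DY_c=\DY_{N,h,c}^{tw}$, generated by creation operators $B^+(z)$ and annihilation operators $B^*(z)$. They turn $\Y$ into a $\DY_c$-module $\Mc^c$, and they equip restricted $\DY_c$-modules with a structure of $\phi$-coordinated quasi $\Vc$-module in the sense of Li \cite{Li}. This gives families of central elements and of invariants at the critical level $c=-N/2$. Their paper leaves open whether $\DY_c$ can be realized in the quantum affine algebra for $c\neq 0$ \cite[Rem.~3.7]{BKZ}, and it does not determine the center or the algebra of invariants.

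In this paper, we settle these questions at all levels. Let $\U$ be the quantum affine algebra at the level $2c$. We prove the following.
\begin{enumerate}
\item The completion of $\DY_c$ is isomorphic to the completion of $\U\ot\Y$ (Theorem~\ref{thm:iso}). In particular, both $B^+(z)$ and $B^*(z)$ are realized in the completed quantum affine algebra for every $c$.
\item The quasi modules of \cite[Thm.~4.5]{BKZ} are in fact $\phi$-coordinated modules, and a converse holds: regular $\DY_c$-modules are the same as $\phi$-coordinated $\Vc$-modules with a commuting action of $\Y$ (Theorem~\ref{thm:modules}).
\item At the critical level, the algebra of invariants $\z(\Mc^c)$ is freely generated by the coefficients of $N$ explicit series. At any other level, it is freely generated by the $N$ constant terms of these series and the higher coefficients of the Sklyanin determinant (Theorem~\ref{thm:inv}).
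\item The critical level invariants are maximal commutative in $\Y$, and so is their image in the orthogonal twisted $h$-Yangian (Theorem~\ref{thm:max}).
\item At every level, the center of the completed double is a completed polynomial algebra in explicit generators (Theorem~\ref{thm:center}).
\end{enumerate}

For rational $R$-matrices, quasi modules and families of central elements were obtained from reflection equations in \cite{KS} and \cite{BK}. Our realization combines shifts by the level, as in those papers, with the dressing of solutions of the reflection equation from \cite{S,MRS}. The central elements of $\U$ which we use are those of Reshetikhin and Semenov-Tian-Shansky \cite{RS}, in the form given by Frappat, Jing, Molev and Ragoucy \cite{FJMR}. Proving that such elements generate by passing to the classical limit is the method used by Ding and Etingof \cite{DE} for Verma modules, and by Ko\v{z}i\'{c} and Molev \cite{KM} for the quantum vertex algebra. Theorem~\ref{thm:max} is modelled on Rybnikov's description of the Feigin--Frenkel center as the centralizer of a quadratic element \cite{Ry}. For related results on centralizers in the $q$-Onsager algebra, see Zhu \cite{Z}.

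We depart from \cite{BKZ} in three places. We complete the double with respect to left ideals, and we renormalize the products of annihilation operators (Remark~\ref{rem:conv}). We also state a regularity condition on modules which is used tacitly there and is not automatic (Remark~\ref{rem:irregular}). None of this changes $\Y$, $\DY_c$, $\Mc^c$ or $\z(\Mc^c)$. All our results are over $\CC[[h]]$. We do not treat the symplectic twisted $h$-Yangian, whose generator matrix is not congruent to $1$ modulo $h$.

\section{Preliminaries}

In this section, we fix the notation and state the results on the quantum affine algebra and the quantum vertex algebra which we need. Throughout,
$$
N\geqslant 2,\qquad \g=\mathfrak{gl}_N,\qquad c\in\CC,\qquad q=e^{h/2},\qquad \kappa=e^{hc}.
$$
An algebra given by generators and relations is the quotient of the $h$-adically completed free algebra by the smallest closed ideal which contains the relations and has a torsion-free quotient. Tensor products are $h$-adically completed. The class of an element $a$ modulo $h$ is denoted by $\bar a$. The next lemma follows by successive approximation.

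\begin{lem}\label{lem:lift}
Let $\psi\colon M'\to M$ be a map of topologically free $\CC[[h]]$-modules. Let $Z\supset\psi(M')$ be a submodule of $M$ such that $ha\in Z$ implies $a\in Z$. If $\psi$ is injective modulo $h$ and $Z\subset\psi(M')+hM$, then $\psi$ is an isomorphism onto $Z$.
\end{lem}

\subsection{Quantum affine algebra}
As in \cite{BKZ}, let
\begin{align*}
\overline R(z)={}&(1-zq^{-2})\sum_i e_{ii}\ot e_{ii}+q^{-1}(1-z)\sum_{i\neq j}e_{ii}\ot e_{jj}\\
&+(1-q^{-2})\Big(z\sum_{i>j}e_{ij}\ot e_{ji}+\sum_{i<j}e_{ij}\ot e_{ji}\Big)
\end{align*}
and $R(z)=f(z)\overline R(z)/(1-zq^{-2})$. The series $f(z)\in1+z\CC[[z,h]]$ is determined by
\begin{equation}\label{f}
f(z)f(zq^2)\cdots f(zq^{2N-2})=\frac{1-z}{1-zq^{2N-2}};
\end{equation}
see \cite[Sect.~2]{KM}. With $P$ the permutation operator, we have $R(z)=1+h\,r(z)+O(h^2)$, where
\begin{equation}\label{r}
r(z)=\frac12\sum_i e_{ii}\ot e_{ii}+\sum_{i<j}e_{ij}\ot e_{ji}-\frac12+\frac{z}{1-z}\Big(P-\frac1N\Big).
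\end{equation}
Put
$$
S(z)=R_{21}(z)^{-1}\qquad\text{and}\qquad S^t(z)=S(z)^{t_1},
$$
where $t_1$ is the transposition in the first tensor factor. By unitarity, $S(z)$ equals $\overline R(1/z)$ times an invertible element of $\CC((z))[[h]]$. Since $R(z)^{t_1t_2}=R_{21}(z)$, the matrix $S^t(z)$ does not change when its tensor factors are swapped. Moreover,
\begin{equation}\label{RS}
R(z)S^t(w)=S^t(w)R(z).
\end{equation}
Indeed, both matrices preserve the span of the vectors $e_i\ot e_i$ and the span of the vectors $e_i\ot e_j$ with $i\neq j$. The matrix $R(z)$ is scalar on the first, and $S^t(w)$ on the second.

The \emph{quantum affine algebra} $\U=\U_{2c}$ at the level $2c$ is generated by the coefficients of the matrices
$$
L^\pm(z)=1\mp h\,l^\pm(z),\qquad l^\pm_{ij}(z)=\sum_{r\geqslant0}l_{ij}^{\pm(r)}z^{\pm r}.
$$
The constant term of $L^+(z)$ is upper triangular, that of $L^-(z)$ is lower triangular, and their diagonal entries are mutually inverse. The remaining relations are
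\begin{align}
R(x/y)L_1^\pm(x)L_2^\pm(y)&=L_2^\pm(y)L_1^\pm(x)R(x/y),\label{RLL}\\
R(x/\kappa y)L_1^+(x)L_2^-(y)&=L_2^-(y)L_1^+(x)R(\kappa x/y).\label{RLLpm}
\end{align}
By the \emph{generators} of $\U$ we mean the nonzero $l_{ij}^{\pm(r)}$ other than the $l_{ii}^{-(0)}$.

Let $U(\widehat\g)_{2c}$ be the algebra generated by the elements $E_{ij}[n]=E_{ij}t^n$, $n\in\ZZ$, subject to
\begin{equation}\label{affine}
[E_{ij}[m],E_{kl}[n]]=\delta_{kj}E_{il}[m+n]-\delta_{il}E_{kj}[m+n]+2cm\,\delta_{m,-n}\Big(\delta_{kj}\delta_{il}-\frac{\delta_{ij}\delta_{kl}}{N}\Big),
\end{equation}
and let $E_{ij}(z)=\sum_nE_{ij}[n]z^{-n}$. We use the standard description of the classical limit,
\begin{equation}\label{limit}
\U/h\U\cong U(\widehat\g)_{2c},\qquad \bar l^+(z)+\bar l^-(z)=E(z).
\end{equation}
The terms of order $h^2$ in \eqref{RLL} and \eqref{RLLpm} give \eqref{affine}. There are no further relations, because the defining relations of $\U$ hold for the $L$-operators of the Drinfeld--Jimbo algebra of $\widehat{\mathfrak{sl}}_N$ \cite{RS,FR}, multiplied by series with central indeterminate coefficients. See also \cite{DF} and \cite[Prop.~5.1]{FJMR}.

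Set $\kappa_+=\kappa$, $\kappa_-=1$ and $\check L(z)=L^-(1/z)^t$. For $\epsilon=\pm$ we have
\begin{align}
S(y/\kappa_\epsilon x)L_1^-(x)L_2^\epsilon(y)&=L_2^\epsilon(y)L_1^-(x)S(\kappa_\epsilon y/x),\label{E1}\\
\check L_1(x)S^t(xy/\kappa_\epsilon)L_2^\epsilon(y)&=L_2^\epsilon(y)S^t(\kappa_\epsilon xy)\check L_1(x),\label{E2}\\
\overline R(x/y)\check L_1(x)\check L_2(y)&=\check L_2(y)\check L_1(x)\overline R(x/y).\label{E3}
\end{align}
Here \eqref{E1} is \eqref{RLL} or \eqref{RLLpm} with the tensor factors swapped. Transposing its first factor gives \eqref{E2}, and transposing both factors of \eqref{RLL} gives \eqref{E3}.

Let $H$ be a topologically free algebra and $\Ac=\U\ot H$. For $p\geqslant1$, let $J_p$ be the left ideal of $\Ac$ generated by $h^p$ and all $l_{ij}^{-(r)}$ with $r\geqslant p$. Put
$$
\UU_p=U(\widehat\g)_{2c}\big/U(\widehat\g)_{2c}\,t^p\g[t].
$$

\begin{lem}\label{lem:J}
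\begin{enumerate}
\item The ideal $J_p$ is stable under right multiplication by $H$ and by all $l_{ij}^{-(s)}$. Moreover, $J_{p+s}\,l_{ij}^{+(s)}\subset J_p$.
\item The module $\Ac/J_p$ is free over $\CC[h]/(h^p)$, and modulo $h$ it equals $\UU_p\ot H/hH$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $H=\CC[[h]]$. Solve \eqref{RLL} for $L^-_1(x)L^-_2(y)$, solve \eqref{E1} for $L^-_1(x)L^+_2(y)$, and compare coefficients. Omitting the matrix indices, we get
$$
[l^{-(r)},l^{-(s)}]\in\sum_{r'\geqslant r}\U\,l^{-(r')}\quad(r>0),\qquad
[l^{-(r)},l^{+(s)}]\in\sum_{r'\geqslant r-s}\U\,l^{-(r')}\quad(r>s),
$$
with left coefficients which are scalars modulo $h$. This proves (1).

Call the generators $l^{-(r)}_{ij}$ with $r\geqslant p$ high, and let $J$ be the left ideal they generate. Order the generators so that the high ones come last. By the first formula, reordering a word in high generators changes it by shorter nonempty words of the same kind and by an element of $hJ$. So, modulo $hJ$, the ideal $J$ is spanned by the ordered monomials which contain a high generator. By iteration, the same holds modulo $h^p\U$. By \eqref{limit}, the remaining ordered monomials form a basis of $\U/J_p$.
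\end{proof}

Hence $\wt\Ac=\varprojlim\Ac/J_p$ is a topologically free algebra, and its reduction modulo $h$ is $\varprojlim(\UU_p\ot H/hH)$. For $H=\CC[[h]]$ we denote it by $\wt\U$.

For $x=(x_1,\ldots,x_n)$ write $L_{(n)}(x)=L_1(x_1)\cdots L_n(x_n)$. Let
$$
v=(v_1,v_2,\ldots)=(z,zq^{-2},zq^{-4},\ldots),\qquad D=\mathrm{diag}(q^{N-1},q^{N-3},\ldots,q^{1-N}).
$$
Let $A^{(m)}$ be the normalized $q$-antisymmetrizer on $(\CC^N)^{\ot m}$ from \cite[Sect.~3]{FJMR}. Put $\ell_0(z)=1$ and
\begin{equation}\label{ell}
\ell_m(z)=\tr_{1,\ldots,m}A^{(m)}L^+_{(m)}(v)\,L^-_{(m)}(\kappa v)^{-1}D^{\ot m}\in\wt\U[[z^{\pm1}]],\qquad m=1,\ldots,N.
\end{equation}

\begin{thm}[{\cite[Thm.~3.2 and Sect.~4]{FJMR}}]\label{thm:FJMR}
\begin{enumerate}
\item If $2c=-N$, the coefficients of all $\ell_m(z)$ are central in $\wt\U$.
\item Let $\Lambda(z)=L^-(\kappa z)^{-1}D$, and let $l(\sigma)$ be the number of inversions of $\sigma$. Then
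$$
\ell_m(z)=\sum(-q)^{-l(\sigma)}L^+_{i_{\sigma(1)}j_1}(v_1)\cdots L^+_{i_{\sigma(m)}j_m}(v_m)\,\Lambda_{j_mi_m}(v_m)\cdots\Lambda_{j_1i_1}(v_1),
$$
summed over $i_1<\dots<i_m$, over all $j_1,\ldots,j_m$ and over $\sigma\in\mathfrak S_m$.
\item Any solution $L(z)$ of \eqref{RLL} satisfies $A^{(N)}L_{(N)}(v)=\qdet L(z)\,A^{(N)}$ for a series $\qdet L(z)$. The coefficients of $\qdet L^\pm(z)$ are central in $\U$, and
$$
\qdet\check L(z)=\qdet L^-(q^{2N-2}/z),\qquad \ell_N(z)=\qdet L^+(z)\,\big(\qdet L^-(\kappa z)\big)^{-1}.
$$
\end{enumerate}
\end{thm}

The proofs in \cite{FJMR} are computations with the defining relations, and they apply over $\CC[[h]]$. Parts (2) and (3) hold at every level. The level occurs only in the proof of centrality of $\qdet L^\pm(z)$ \cite[Lemma~4.3]{FJMR}, in the argument of a product of $N$ matrices $R$ restricted to the image of $A^{(N)}$. By \eqref{f}, this product is the constant $q^{1-N}$. The formula for $\qdet\check L(z)$ is the equality of the row and column expansions of the quantum determinant.

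\subsection{Quantum affine vertex algebra}
The Etingof--Kazhdan quantum vertex algebra $\Vc$ is topologically spanned by the coefficients of the series $T^+_{(n)}(u_1,\ldots,u_n)\vac$; see \cite{EK} or \cite[Sect.~2.2]{BKZ}. We consider its $\phi$-coordinated modules for $\phi(z_2,z_0)=z_2e^{z_0}$, as defined in \cite{K}. We need only one fact about them.

Let $W$ be a topologically free $\CC[[h]]$-module. Denote by $W((z))_h$ and $W((x,y))_h$ the spaces of series which have finitely many negative powers of the variables modulo each power of $h$. A \emph{quantum current} on $W$ is a series $\Lc(z)\in1+h\End\CC^N\ot\Hom(W,W((z))_h)$ such that
\begin{equation}\label{qc}
\Lc_1(x)R_{21}(y/\kappa^2x)\Lc_2(y)R_{21}(y/x)^{-1}=R(x/y)^{-1}\Lc_2(y)R(x/\kappa^2y)\Lc_1(x).
\end{equation}
In \cite{K}, this is called a restricted module of level $2c$. Put $\Lc_{[1]}=\Lc$ and
\begin{align*}
\Lc_{[n]}(x)={}&\Lc_1(x_1)R_{21}(x_2/\kappa^2x_1)\cdots R_{n1}(x_n/\kappa^2x_1)\\
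&\times\Lc_{[n-1]}(x_2,\ldots,x_n)R_{n1}(x_n/x_1)^{-1}\cdots R_{21}(x_2/x_1)^{-1},
\end{align*}
where $\Lc_{[n-1]}$ acts on the tensor factors $2,\ldots,n$.

\begin{thm}[{\cite[Main Theorem]{K}}]\label{thm:K}
The structures of $\phi$-coordinated $\Vc$-module on $W$ correspond to the quantum currents on $W$ by
$$
\Lc(z)=Y_W(T^+(0)\vac,z),\qquad Y_W(T^+_{(n)}(u)\vac,z)=\Lc_{[n]}(x)\big|_{x_i=ze^{u_i}}.
$$
\end{thm}

\section{Extended twisted \texorpdfstring{$h$}{h}-Yangian and its double}

In this section, we identify the completed double. The \emph{extended twisted $h$-Yangian} $\Y$ is generated by the coefficients of $B(z)=1-h\,b(z)$, where $b_{ij}(z)=\sum_{r\geqslant0}b_{ij}^{(r)}z^r$, subject to
\begin{equation}\label{re}
R(x/y)B_1(x)S^t(xy)B_2(y)=B_2(y)S^t(xy)B_1(x)R(x/y).
\end{equation}
Its quotient by the relations $b_{ij}^{(0)}=0$ for $i\geqslant j$ is the \emph{orthogonal twisted $h$-Yangian} $\Y^\circ$; see \cite[Sect.~3.1]{MRS}. The \emph{double} $\DY_c$ is generated by the coefficients of
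$$
B^+(z)=1-h\sum_{r\geqslant0}b^{+(r)}z^r=1-h\,b^+(z),\qquad B^*(z)=1+h\sum_{s\in\ZZ}b^{*(s)}z^s=1+h\,b^*(z).
$$
Its relations are \eqref{re} for $B^+(z)$, together with
\begin{align}
\overline R(x/y)B^*_1(x)\overline R(1/xy)^{t_1}B^*_2(y)&=B^*_2(y)\overline R(1/xy)^{t_1}B^*_1(x)\overline R(x/y),\label{re2}\\
S(y/\kappa x)B^*_1(x)S^t(xy/\kappa)B^+_2(y)&=B^+_2(y)S^t(\kappa xy)B^*_1(x)S(\kappa y/x).\label{re3}
\end{align}
For any solution $K(z)$ of \eqref{re} or \eqref{re2}, we write
$$
K_{[n]}(x)=\prod_{i=1,\ldots,n}^{\longrightarrow}\Big(K_i(x_i)S^t_{i\,i+1}(x_ix_{i+1})\cdots S^t_{in}(x_ix_n)\Big).
$$

\begin{lem}\label{lem:dress}
Let $K(z)\in\End\CC^N\ot H[[z]]$ satisfy \eqref{re}, and let $\Ac=\U\ot H$. The matrices
\begin{equation}\label{Phi}
B^+(z)=L^+(z)K(\kappa z)\check L(\kappa z),\qquad B^*(z)=L^-(z)K(z)\check L(z)
\end{equation}
have coefficients in $\wt\Ac$ and satisfy the defining relations of $\DY_c$. Moreover,
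\begin{equation}\label{fused}
B^+_{[n]}(x)=L^+_{(n)}(x)K_{[n]}(\kappa x)\check L_{(n)}(\kappa x),\qquad B^*_{[n]}(x)=L^-_{(n)}(x)K_{[n]}(x)\check L_{(n)}(x).
\end{equation}
\end{lem}

\begin{proof}
Write $B^-=B^*$, so that $B^\epsilon(z)=L^\epsilon(z)K(\kappa_\epsilon z)\check L(\kappa_\epsilon z)$. We compute on a vector $w\in\Ac/J_p$. Let $\Ac^-$ be the subalgebra generated by $H$ and all $l_{ij}^{-(r)}$. By Lemma~\ref{lem:J}, $L^-(z)$ acts on $\Ac^-w$, and on each $l_{ij}^{+(s)}\Ac^-w$, as a polynomial in $z^{-1}$. Hence all products below are defined. For equal signs they are Laurent series in $x$ and $y$. For $(\epsilon,\eta)=(-,+)$ they are power series in $y$ whose coefficients are Laurent series in $x$.

Let $x'=\kappa_\epsilon x$ and $y'=\kappa_\eta y$. The entries of $K$ commute with those of $L^\pm$, so \eqref{E2} gives
\begin{align*}
B_1^\epsilon(x)S^t(xy\kappa_\epsilon/\kappa_\eta)B_2^\eta(y)&=L_1^\epsilon(x)L_2^\eta(y)\cdot K_1(x')S^t(x'y')K_2(y')\cdot\check L_1(x')\check L_2(y'),\\
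B_2^\eta(y)S^t(xy\kappa_\eta/\kappa_\epsilon)B_1^\epsilon(x)&=L_2^\eta(y)L_1^\epsilon(x)\cdot K_2(y')S^t(x'y')K_1(x')\cdot\check L_2(y')\check L_1(x').
\end{align*}
Let $\epsilon=\eta$. By \eqref{RLL}, \eqref{re} and \eqref{E3}, the matrix $\overline R(x/y)$ passes through the three blocks of the first line and turns them into those of the second. This proves \eqref{re} for $B^+$ and \eqref{re2}. Now let $(\epsilon,\eta)=(-,+)$, and multiply the first line by $S(y/\kappa x)$ on the left. By \eqref{E1}, this matrix passes through the first block and becomes $S(\kappa y/x)=S(y'/x')$. The latter is a multiple of $\overline R(x'/y')$, so it passes through the other two blocks. This proves \eqref{re3}.

Finally, \eqref{fused} follows by induction on $n$: use \eqref{E2} to move $\check L_1$ to the right through $S^t_{12}L^\epsilon_2\cdots S^t_{1n}L^\epsilon_n$.
\end{proof}

By \eqref{RS} we may take $K(z)=1$. This answers the question in \cite[Rem.~3.7]{BKZ}.

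\begin{kor}
For every $c\in\CC$ there is a homomorphism $\DY_c\to\wt\U_{2c}$ such that
$$
B^+(z)\mapsto L^+(z)L^-(e^{-hc}/z)^t,\qquad B^*(z)\mapsto L^-(z)L^-(1/z)^t.
$$
\end{kor}

Next, we find the classical limit of $\Y$. Let $\mathfrak k\subset\g[t^{\pm1}]$ be the Lie algebra spanned by the elements $E_{ij}[-r]-E_{ji}[r]$. Let $\mathfrak b\subset\g$ be spanned by the $E_{ij}$ with $i\geqslant j$.

The assertions of Lemma~\ref{lem:dress} on $B^+$ need no completion and use only \eqref{RLL} and \eqref{RLLpm}. For $c=0$, these relations still hold if both $L^\pm(z)$ are replaced by the constant term $C$ of $L^-(z)$. Take $C$ in a second copy of $\U_0$ and apply the lemma twice. We obtain a homomorphism
$$
\beta\colon\Y\to\U_0\ot\U_0,\qquad B(z)\mapsto C\,L^+(z)\check L(z)\,C^t.
$$

\begin{pro}\label{pro:PBW}
The map $\beta$ is injective. We have $\Y/h\Y=U(\y)$, where $\y\cong\mathfrak k\oplus\mathfrak b$ is the Lie algebra with basis $\bar b_{ij}^{(r)}$ and bracket
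\begin{equation}\label{cl}
[\bar b_1(x),\bar b_2(y)]=[r(x/y),\bar b_1(x)+\bar b_2(y)]+[r_{21}(xy)^{t_1},\bar b_1(x)-\bar b_2(y)].
\end{equation}
Moreover, $\Y^\circ/h\Y^\circ=U(\mathfrak k)$.
\end{pro}

\begin{proof}
By \eqref{RS}, the terms of order $h^2$ in \eqref{re} give \eqref{cl}. Hence the ordered monomials in the $\bar b_{ij}^{(r)}$ span $\Y/h\Y$. Denote the elements $E_{ij}[0]$ of the second copy by $E'_{ij}$. Modulo $h$, the map $\beta$ sends $\bar b_{ij}^{(r)}$ to
$$
E_{ij}[-r]-E_{ji}[r]\ \ (r>0),\qquad E_{ij}[0]-E_{ji}[0]-E'_{ji}\ \ (r=0,\ i<j),\qquad -E'_{ij}\ \ (r=0,\ i\geqslant j).
$$
These elements form a basis of $\mathfrak k\oplus\mathfrak b$, so the claims on $\Y$ follow from the Poincar\'e--Birkhoff--Witt theorem. The matrix $L^+(0)\check L(0)$ is upper unitriangular. Hence $B(z)\mapsto L^+(z)\check L(z)$ factors through $\Y^\circ$, and the same argument applies.
\end{proof}

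From now on, $\Ac=\U\ot\Y$ and $K(z)=1-h\,b(z)$ is the generator matrix of the second factor. Then \eqref{Phi} defines a homomorphism $\Phi\colon\DY_c\to\wt\Ac$.

Let $\DY^*$ be the algebra generated by the $b_{ij}^{*(s)}$ subject to \eqref{re2}. Let $I_p^*$ be its two-sided ideal generated by $h^p$ and all $b_{ij}^{*(s)}$ with $s\leqslant-p$. Let $I_p$ be the left ideal of $\DY_c$ generated by the image of $I_p^*$, and put
$$
\wt\DY_c=\varprojlim\DY_c/I_p.
$$

\begin{thm}\label{thm:iso}
For all $c\in\CC$ and $p\geqslant1$, the multiplication and the map $\Phi$ induce bijections
\begin{equation}\label{bij}
\Y\ot(\DY^*/I_p^*)\longrightarrow\DY_c/I_p\longrightarrow\Ac/J_p.
\end{equation}
Hence the product of $\DY_c$ extends by continuity to $\wt\DY_c$, and $\Phi$ extends to an isomorphism from $\wt\DY_c$ onto the completion $\wt\Ac$ of $\U_{2c}\ot\Y$.
\end{thm}

\begin{proof}
Let $s\leqslant-p$. Each term in the coefficient of $z^s$ in $L^-(z)K(z)\check L(z)$ begins with some $h\,l_{ij}^{-(r)}$ with $r\geqslant p$. So the second map is well defined by Lemma~\ref{lem:J}(1).

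By \eqref{re3}, each commutator $[\bar b^{*(s)}_{ij},\bar b^{+(r)}_{kl}]$ is a linear combination of generators and of $1$. Thus the first map is surjective modulo $h$, and therefore surjective.

Divide \eqref{re2} by $h^2$ and reduce it modulo $h$. This expresses
$$
(1-x/y)(1-1/xy)\,[\bar b^*_1(x),\bar b^*_2(y)]
$$
linearly in the generators. Modulo $I_p^*$, the series $\bar b^*(z)$ has finitely many negative powers, so the scalar factor can be cancelled. Hence the first module in \eqref{bij} is spanned by the products of an ordered monomial in the $b_{ij}^{(r)}$ and an ordered monomial in the $b_{ij}^{*(s)}$ with $s>-p$.

Modulo $h$, the map $\Phi$ is given by
\begin{equation}\label{Phibar}
\bar b^+(z)\mapsto\bar l^+(z)-\bar l^-(1/z)^t+\bar b(z),\qquad \bar b^*(z)\mapsto\bar l^-(z)+\bar l^-(1/z)^t-\bar b(z).
\end{equation}
In particular, $\bar b^+(z)+\bar b^*(z)\mapsto E(z)$. Therefore the images of all generators form a basis of $\g[t^{\pm1}]\oplus\y$, and the images of the $\bar b_{ij}^{*(s)}$ with $s\leqslant-p$ form a basis of $t^p\g[t]$. By the Poincar\'e--Birkhoff--Witt theorem, our spanning set is mapped to a basis of $\UU_p\ot U(\y)$. By Lemma~\ref{lem:J}(2), it is mapped to a basis of $\Ac/J_p$ over $\CC[h]/(h^p)$. So the composition in \eqref{bij} is bijective, and then so are both maps.
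\end{proof}

We identify $\wt\DY_c$ with $\wt\Ac$. By \eqref{fused}, the matrix $K$ cancels in
\begin{equation}\label{Bn}
\Bc_{[n]}(x):=B^+_{[n]}(x)\,B^*_{[n]}(\kappa x)^{-1}=L^+_{(n)}(x)\,L^-_{(n)}(\kappa x)^{-1}.
\end{equation}

\begin{rem}\label{rem:conv}
The completion in \cite[Sect.~3]{BKZ} uses two-sided ideals which contain $h^p$ and are closed under division by $h$. Read literally, such ideals contain $1$, so we use $I_p$ instead. Also, $B^*_{[n]}$ is formed there with $\overline R(e^{-hc}/x_ix_j)^{t_i}$ in place of $S^t(x_ix_j)$. With that choice $\Bc_{[2]}\not\equiv1$ modulo $h$, which is incompatible with the axiom $Y_W(\vac,z)=1$.
\end{rem}

\section{Regular \texorpdfstring{$\DY_c$}{DYc}-modules}

In this section, we compare modules for the double with $\phi$-coordinated modules. Let $W$ be a topologically free $\CC[[h]]$-module. A $\U$-module structure on $W$ is \emph{restricted} if $L^-(z)w$ has entries in $W((z))_h$ for all $w\in W$. Following \cite{BKZ}, a $\DY_c$-module structure is \emph{restricted} if the same holds for $B^*(z)w$. We call it \emph{regular} if, in addition, $B_1^*(x)B_2^*(y)w$ has entries in $W((x,y))_h$ for all $w$. This is the condition which allows the substitution $x=ze^{u_1}$, $y=ze^{u_2}$ in the product.

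\begin{lem}\label{lem:regular}
A $\DY_c$-module structure on $W$ is regular if and only if for all $w\in W$ and $n\geqslant1$ there exists $p$ such that $I_pw\subset h^nW$.
\end{lem}

\begin{proof}
The condition clearly implies regularity. Conversely, let $W$ be regular. It suffices to show that the set of all $w$ such that $b^*(x)w$ has no powers $x^s$ with $s\leqslant-p$, modulo $h^n$, is stable under all $b_{ij}^{*(r)}$.

Apply \eqref{re2} to such a vector $w$. By regularity, we may multiply the result by elements of $\CC((y))((x))[[h]]$. So we may replace the two $R$-matrices by $R=R(x/y)$ and $S^t=S^t(xy)$. With $b_1^*=b_1^*(x)$ and $b_2^*=b_2^*(y)$, and using \eqref{RS}, we get
$$
b_1^*S^tb_2^*w=R^{-1}b_2^*S^tb_1^*R\,w+h^{-1}(R^{-1}S^tb_1^*R-b_1^*S^t)w+h^{-1}(R^{-1}b_2^*S^tR-S^tb_2^*)w.
$$
The matrices $R$ and $S^t$ are congruent to $1$ modulo $h$ and contain no negative powers of $x$. So, modulo $h^n$, the right-hand side has no powers $x^s$ with $s\leqslant-p$. The linear map $X\ot Z\mapsto X_1S^tZ_2$ is invertible over $\CC[[xy,h]]$. Hence $b_1^*b_2^*w$ has no such powers either.
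\end{proof}

The passage from (c) to (b) in the next theorem is an $h$-adic form of Ding's quantum current realization \cite{D}.

\begin{thm}\label{thm:modules}
For every $c\in\CC$, the following categories are isomorphic:
\begin{enumerate}
\item[(a)] regular $\DY_c$-modules;
\item[(b)] restricted $\U_{2c}$-modules with a commuting action of $\Y$;
\item[(c)] $\phi$-coordinated $\Vc$-modules with a commuting action of $\Y$.
\end{enumerate}
The isomorphisms preserve the underlying $\CC[[h]]$-module $W$. They are given by \eqref{Phi} and by
\begin{equation}\label{modulemap}
Y_W(T^+_{(n)}(u)\vac,z)=\Bc_{[n]}(x)\big|_{x_i=ze^{u_i}}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:regular} and Theorem~\ref{thm:iso}, both (a) and (b) consist of the actions of $\wt\Ac$ for which all maps $a\mapsto aw$ are continuous. By Theorem~\ref{thm:K}, it remains to match restricted $\U$-modules with quantum currents, compatibly with morphisms.

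Let $W$ be a restricted $\U$-module, and put
\begin{equation}\label{factor}
\Lc(z)=L^+(z)L^-(\kappa z)^{-1}.
\end{equation}
By \eqref{E1}, we have
\begin{align*}
L_1^-(\kappa x)^{-1}R_{21}(y/\kappa^2x)L_2^+(y)&=L_2^+(y)R_{21}(y/x)L_1^-(\kappa x)^{-1},\\
R_{21}(y/x)L_1^-(x)^{-1}L_2^-(y)^{-1}&=L_2^-(y)^{-1}L_1^-(x)^{-1}R_{21}(y/x).
\end{align*}
By induction on $n$, these identities give $\Lc_{[n]}(x)=L^+_{(n)}(x)L^-_{(n)}(\kappa x)^{-1}$. The left-hand side of \eqref{qc} is $\Lc_{[2]}(x,y)$, and the right-hand side is $R(x/y)^{-1}P\Lc_{[2]}(y,x)PR(x/y)$. They agree by \eqref{RLL}. So $\Lc(z)$ is a quantum current, and \eqref{modulemap} follows from \eqref{Bn}.

Conversely, let $\Lc(z)$ be a quantum current on $W$. We solve \eqref{factor}, together with the conditions on the constant terms of $L^\pm(z)$, order by order in $h$. At each step, an already known series must be written as $l^+(z)+l^-(z)$, with a prescribed difference of the diagonal constant terms. So there is a unique solution, and $L^-(z)w$ has entries in $W((z))_h$. By this construction, a map which intertwines two currents also intertwines the corresponding $l^\pm(z)$. We have made $W$ a module over the completed free algebra $F$ on the generators of $\U$. It remains to show that every $\rho\in\ker(F\to\U)$ acts as zero.

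Call an $F$-module smooth if it is killed by a power of $h$ and each vector is killed by almost all $l_{ij}^{-(r)}$. The modules $W/h^nW$ and $\U/J_p$ are smooth. Substitute \eqref{factor} into the difference of the two sides of \eqref{qc} and divide by $h^2$. The coefficients $\eta$ of the result are formal sums of words, which reduce to finite sums on each vector of a smooth module. By \eqref{r}, modulo $h$ they are the relations \eqref{affine}. So, by \eqref{limit},
$$
\rho=\sum_i a_i\eta_ib_i+h\rho',
$$
where the sum is finite, $a_i,b_i\in F$, and $\rho'$ is a formal sum of the same kind.

By the first part of the proof, $\rho$ and all $\eta$ kill $\U/J_{p+1}$. By Lemma~\ref{lem:J}(2), $\rho'$ then kills $\U/J_p$. As $p$ is arbitrary, $\rho'$ kills every smooth $\U$-module. Suppose that $W/h^nW$ is a $\U$-module, which is true for $n=0$. Then $\rho'W\subset h^nW$. Since all $\eta$ kill $W$, we get $\rho W\subset h^{n+1}W$. Hence $W/h^{n+1}W$ is a $\U$-module, and the claim follows by induction.
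\end{proof}

Let $\Mc^c$ be the quotient of $\DY_c$ by the closed left ideal generated by all $b_{ij}^{*(s)}$. Let $\mathfrak i=\mathfrak b+t\g[t]$. This Lie algebra acts on each $\UU_p$ by commutators, and we denote the invariants by $\UU_p^{\mathfrak i}$. The spaces $\UU_p$ and $U(\y)$ carry the Poincar\'e--Birkhoff--Witt filtrations. Denote the symbol of $E(z)$ in $\gr\UU_p$ by $X(z)=\sum_{r>-p}X^{(r)}z^r$.

\begin{pro}\label{pro:M}
\begin{enumerate}
\item The map $\Y\to\Mc^c$ induced by $B(z)\mapsto B^+(z)$ is bijective, and $\Mc^c$ is regular.
\item The map $u\mapsto u1$ is an isomorphism of filtered spaces $\UU_1\to\Mc^c/h\Mc^c=U(\y)$. It identifies $X(z)$ with the symbol of $\bar b(z)$, and $\UU_1^{\mathfrak i}$ with the joint kernel of the $\bar b_{ij}^{*(s)}$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) By \eqref{RS}, the assignment $B^*(z)\mapsto1$ is a character of $\DY^*$. The first map in \eqref{bij} is an isomorphism of right $\DY^*$-modules. Tensoring it with this character gives $\Y/h^p\Y\cong\Mc^c/h^p\Mc^c$. This module is a quotient of $\Ac/J_p$, so regularity follows from Lemmas~\ref{lem:J} and~\ref{lem:regular}.

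(2) The $\bar b_{ij}^{*(s)}$ kill $1$, and their commutators with the $\bar b_{kl}^{+(r)}$ have degree at most one. So they preserve the filtration. Since $E(z)=\bar b^+(z)+\bar b^*(z)$, the algebra $t\g[t]$ kills $1$, and $E_{ij}[-r]$ with $r\geqslant0$ acts on $\gr U(\y)$ as multiplication by $\bar b_{ij}^{(r)}$. This gives the isomorphism. Finally, $\bar b_{ij}^{*(s)}u1=[\bar b_{ij}^{*(s)},u]1$ for $u\in U(\widehat\g)_{2c}$. In \eqref{Phibar}, the $\y$-components of the $\bar b_{ij}^{*(s)}$ commute with $u$, and the other components span $\mathfrak i$.
\end{proof}

We identify $\Mc^c$ with $\Y$. It is the module of \cite[Thm.~4.1]{BKZ}: in both, $B^+(z)$ acts by left multiplication and $B^*(z)1=1$, and \eqref{re3} determines the rest.

\begin{rem}\label{rem:irregular}
A restricted module need not be regular. For $c=0$, relation \eqref{re3} is linear in $B^*$, and it also holds with $B^+$ in place of $B^*$. Furthermore, \eqref{re2} remains true if one or both copies of $B^*$ are replaced by $B^+$; this follows from \eqref{re} and from \eqref{re3}, with its tensor factors in either order. Hence the pair $B^+$ and $\frac12(B^++B^*)=1+h\,b'$ is another restricted $\DY_0$-module structure on $\Mc^0$. By \eqref{affine}, for every $n\geqslant1$ the coefficient of $x^{-n}$ in the matrix product $\bar b'(x)\bar b'(y)1$ equals
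$$
-\tfrac14\,y^n\big(N\bar b(y)-\tr\bar b(y)\big).
$$
So this module is not regular. Even the geometric series for $(1+h\,b'(z))^{-1}$ diverges on it at the order $h^2$, so formula \eqref{modulemap} is not defined. Thus the regularity assumption is needed in \cite[Thm.~4.5]{BKZ} as well.
\end{rem}

\section{Invariants of the extended twisted \texorpdfstring{$h$}{h}-Yangian}

In this section, we determine the center of $\wt\DY_c$ and the module of invariants
$$
\z(\Mc^c)=\{a\in\Mc^c: B^*(z)a=a\}.
$$
An element of $\Y$ is invariant exactly when right multiplication by it is an endomorphism of $\Mc^c$. Hence $\z(\Mc^c)$ is a subalgebra of $\Y$. We write $\Mc^{crit}=\Mc^{-N/2}$, and we denote the coefficient of $z^r$ in a series by the superscript $(r)$.

We first construct the generators. By \eqref{ell} and \eqref{Bn}, we have
$$
\ell_j(z)=\tr_{1,\ldots,j}A^{(j)}\Bc_{[j]}(v)D^{\ot j}.
$$
For $m=1,\ldots,N$ put
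$$
\Theta_m(z)=h^{-m}\sum_{j=0}^m(-1)^j\binom{N-j}{m-j}\ell_j(z),
$$
and let $\Theta_0(z)=1$. Define the polynomials $\chi_m$ by $\det(s+X)=\sum_ms^{N-m}\chi_m(X)$, and let $\chi_m^{(r)}$ be the coefficients of $\chi_m(X(z))$. The next proof adapts the determinant identity in \cite[Prop.~4.6]{FJMR} and the limiting procedure of Talalaev \cite{T}.

\begin{lem}\label{lem:Theta}
The coefficients $\Theta_m^{(r)}$ belong to $\wt\U$ and tend to zero as $r\to-\infty$. The image of $\Theta_m(z)$ in $\UU_p((z))$ has a pole of order at most $m(p-1)$. Its coefficients have filtration degree at most $m$, and its symbol in degree $m$ is $\chi_m(X(z))$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:J}(1), the formula
$$
(M_{ab}\varphi)(z)=\sum_jL^+_{aj}(z)\,\varphi(zq^{-2})\,\Lambda_{jb}(z)
$$
defines operators on $\varprojlim(\U/J_p)((z))$. By Theorem~\ref{thm:FJMR}(2),
$$
\ell_m(z)=\sum_{i_1<\dots<i_m}\ \sum_{\sigma\in\mathfrak S_m}(-q)^{-l(\sigma)}M_{i_{\sigma(1)}i_1}\cdots M_{i_{\sigma(m)}i_m}1.
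$$
For $\sigma\in\mathfrak S_N$, let $n_i(\sigma)$ be the number of inversions which involve the position $i$. If $i$ is a fixed point, this number is even. Two fixed points never form an inversion, so deleting a set of fixed points lowers $l(\sigma)$ by the sum of their numbers $n_i(\sigma)$. Hence, with
$$
G_i^\sigma=\delta_{\sigma(i)i}\,q^{n_i(\sigma)}w-M_{\sigma(i)i},
$$
expanding the products gives
$$
\sum_{\sigma\in\mathfrak S_N}(-q)^{-l(\sigma)}G_1^\sigma\cdots G_N^\sigma1=\sum_{j=0}^N(-1)^jw^{N-j}\ell_j(z).
$$
Put $w=1+hs$. The right-hand side becomes $h^N\sum_ms^{N-m}\Theta_m(z)$. Each $G_i^\sigma$ is now divisible by $h$, which proves the first assertion. Modulo $h$, the operator $h^{-1}G_i^\sigma$ is
$$
\varphi\mapsto\delta_{\sigma(i)i}(s+z\partial_z+\mathrm{const})\varphi+\bar l^+_{\sigma(i)i}(z)\varphi+\varphi\,\bar l^-_{\sigma(i)i}(z).
$$
Its part without $s$ raises the filtration degree by at most $1$, and the order of the pole by at most $p-1$. On symbols it is multiplication by $X_{\sigma(i)i}(z)$. Taking the coefficient of $s^{N-m}$ gives the remaining assertions.
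\end{proof}

Let $\theta_m(z)=\Theta_m(z)1\in\Y[[z]]$, computed in $\Mc^{crit}$. If $\Sigma_{[j]}$ denotes $K_{[j]}$ for $K=1$, then
\begin{equation}\label{theta}
\theta_m(z)=h^{-m}\sum_{j=0}^m(-1)^j\binom{N-j}{m-j}\tr_{1,\ldots,j}A^{(j)}B_{[j]}(v)\,\Sigma_{[j]}(q^{-N}v)^{-1}D^{\ot j}.
\end{equation}

We also need the \emph{Sklyanin determinant}. By the reflection equation and the fusion procedure, $A^{(N)}B_{[N]}(v)$ is divisible on the right by $A^{(N)}$; see \cite[Sect.~4.1]{MRS}. As $A^{(N)}$ is an idempotent of rank one, we have $A^{(N)}B_{[N]}(v)=\sdet B(z)\,A^{(N)}$ for a series $\sdet B(z)$. Put
$$
d(z)=h^{-1}(1-\sdet B(z)),\qquad d^+(z)=h^{-1}(1-\sdet B^+(z)).
$$
Up to a numerical series, $\bar d(z)$ equals $\tr\bar b(z)$.

\begin{lem}\label{lem:sdet}
The coefficients of $d(z)$ are central in $\Y$. Those of $d^+(z)$ are central in $\wt\DY_c$ for every $c$.
\end{lem}

\begin{proof}
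In the setting of Lemma~\ref{lem:dress}, formula \eqref{fused} gives
$$
\sdet B^+(z)=\qdet L^+(z)\,\sdet K(\kappa z)\,\qdet\check L(\kappa z).
$$
Applying this twice, we see that $\beta(\sdet B(z))$ is a product of quantum determinants and a numerical series. It is central by Theorem~\ref{thm:FJMR}(3), and $\beta$ is injective. This proves the first assertion. The second then follows from the same formula.
\end{proof}

Let $\mathfrak I$ (resp.\ $\mathfrak N$) be the space of matrices over $\CC[[z]]$ whose constant term is upper triangular (resp.\ strictly upper triangular). The next lemma is classical, see \cite{RT} and \cite{F}, and has a short proof in type $A$.

\begin{lem}\label{lem:classical}
The algebra of polynomial functions on $\g[[z]]$ (resp.\ on $\mathfrak N$) which are invariant under the adjoint action of $\mathfrak I$ is freely generated by the $\chi_m^{(r)}$ with $1\leqslant m\leqslant N$ and $r\geqslant0$ (resp.\ $r\geqslant1$).
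\end{lem}

\begin{proof}
An invariant $\varphi$ is fixed by the group of invertible elements of $\mathfrak I$. In the first case it is fixed by all of $GL_N(\CC[[z]])$, since a Borel-invariant vector in a finite-dimensional $GL_N$-module is invariant. For generic $X$, the matrix $g$ with columns $X^{N-1}e_N,\ldots,Xe_N,e_N$ lies in the respective group. Then $g^{-1}Xg$ is the companion matrix with ones on the superdiagonal and the entries $(-1)^{m-1}\chi_m(X)$ in the first column. So $\varphi(X)=\varphi(g^{-1}Xg)$ is a polynomial in the $\chi_m^{(r)}$. The companion matrices also show that these functions are algebraically independent.
\end{proof}

By \eqref{affine}, the element $E_{ij}[n]\in\mathfrak i$ acts on $\gr\UU_p$ as the derivation $X(z)\mapsto[z^ne_{ji},X(z)]$. Applying the lemma to $z^{p-1}X(z)$, we get
\begin{equation}\label{bound}
\gr(\UU_p^{\mathfrak i})\subset\CC\big[\chi_m^{(r)}:1\leqslant m\leqslant N,\ r\geqslant-m(p-1)\big],
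\end{equation}
where the listed generators are algebraically independent.

\begin{thm}\label{thm:inv}
For every $c\in\CC$, the algebra $\z(\Mc^c)$ is an $h$-adically completed polynomial algebra. Namely,
\begin{align*}
\z(\Mc^{crit})&=\CC\big[\theta_m^{(r)}:1\leqslant m\leqslant N,\ r\geqslant0\big][[h]],\\
\z(\Mc^c)&=\CC\big[\theta_1^{(0)},\ldots,\theta_N^{(0)},\,d^{(1)},d^{(2)},\ldots\big][[h]]\qquad\text{for }c\neq-N/2,
\end{align*}
and in both cases the listed generators commute and are algebraically independent.
\end{thm}

\begin{proof}
Let $c=-N/2$. The $\Theta_m^{(r)}$ are central by Theorem~\ref{thm:FJMR}(1), so they act on $\Mc^{crit}$ as right multiplications by the $\theta_m^{(r)}$. Hence the $\theta_m^{(r)}$ are invariant and commute. By Lemma~\ref{lem:Theta} and Proposition~\ref{pro:M}, their reductions have the algebraically independent symbols $\chi_m^{(r)}$. By \eqref{bound} and induction on the filtration degree, every element of $\UU_1^{\mathfrak i}$ is a polynomial in the $\bar\theta_m^{(r)}$. The reduction of any invariant lies in $\UU_1^{\mathfrak i}$, so Lemma~\ref{lem:lift} gives the first formula.

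Now let $c\neq-N/2$. By Lemma~\ref{lem:sdet}, the $d^{(r)}$ are invariant and central in $\Y$. The constant term of \eqref{re3} with respect to $y$ is
$$
S(0)B_1^*(x)S^t(0)B_2^+(0)=B_2^+(0)S^t(0)B_1^*(x)S(0).
$$
This relation can be solved for $B_1^*(x)B_2^+(0)$, and it does not involve $c$. So the action of $B^*(x)$ on polynomials in the entries of $B(0)$ is the same at all levels. By \eqref{theta}, $h^m\theta_m^{(0)}$ is such a polynomial. Hence $\theta_m^{(0)}$ is invariant at every level.

The reductions of our generators have the symbols $\chi_m^{(0)}$ and $\chi_1^{(r)}$. As before, it suffices to show that these symbols generate $\gr(\UU_1^{\mathfrak i})$. We have
$$
\UU_1=U(\mathfrak{sl}_N[t^{-1}])\ot\CC[\tr E[-r]:r\geqslant0],
$$
and the second factor is central. So consider an invariant $u\in U(\mathfrak{sl}_N[t^{-1}])$, homogeneous of degree $n$ in $t^{-1}$. The adjoint action of $\g$ is locally finite, so $u$ commutes with all of $\g$. The Sugawara operator $L_0$ exists because $2c\neq-N$, and $[L_0,u]=nu$. On vectors killed by $t\g[t]$, it acts as $\Omega/(4c+2N)$, where $\Omega$ is the Casimir element of $\mathfrak{sl}_N$. Both $1$ and $u1$ are such vectors, so
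$$
n\,u1=\frac{[\Omega,u]1}{4c+2N}=0.
$$
Hence $u$ lies in the center of $U(\mathfrak{sl}_N)$, and its symbol is a polynomial in the $\chi_m^{(0)}$.
\end{proof}

\begin{thm}\label{thm:max}
\begin{enumerate}
\item The algebra $\z(\Mc^{crit})$ is the centralizer of the coefficients of $\theta_2(z)$ in $\Y$. In particular, it is a maximal commutative subalgebra.
\item Its image in $\Y^\circ$ is the centralizer of the coefficients of $\theta_2(z)$ in $\Y^\circ$, so it is maximal commutative too. It is the $h$-adically completed polynomial algebra in the images of the $\theta_m^{(r)}$ with $1\leqslant m\leqslant N$ and $r\geqslant1$, which are algebraically independent.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{pro:PBW}, $\gr U(\y)$ and $\gr U(\mathfrak k)$ are the algebras of polynomial functions of $X(z)\in\g[[z]]$ and of $X(z)\in\mathfrak N$, respectively. Their Poisson bracket is given by \eqref{cl}. Let $Q(x)=\frac12\tr X(x)^2$. Since $\tr X(x)$ is Poisson central, $Q$ and $-\chi_2$ have the same brackets. By \eqref{cl} and the cyclic property of the trace,
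$$
\{Q(x),X(y)\}=\Big[\tr_1X_1(x)\big(r(x/y)-r_{21}(xy)^{t_1}\big),\,X(y)\Big].
$$
For a matrix $X$, let $X_-$ be its strictly lower triangular part plus half of its diagonal. By \eqref{r}, the coefficient of $x^n$ in the partial trace equals, up to a scalar matrix,
$$
X_-^{(n)}-(X_-^{(n)})^t+\sum_{k=1}^n\big(X^{(n-k)}y^{-k}-(X^{(n-k)})^ty^k\big).
$$
Subtract $y^{-n}X(y)$, which commutes with $X(y)$. This gives $\{Q^{(n)},X(y)\}=[X(y),Z_n(y)]$, where
$$
Z_n(y)=X^{(n)}-X_-^{(n)}+(X_-^{(n)})^t+\sum_{k\geqslant1}X^{(n+k)}y^k+\sum_{k=1}^n(X^{(n-k)})^ty^k.
$$
If $X^{(0)},\ldots,X^{(n-1)}$ are fixed and the other coefficients vary, then $Z_n(y)$ ranges over all of $\mathfrak I$.

Suppose that an element of $U(\y)$ or $U(\mathfrak k)$ commutes with all $\bar\theta_2^{(n)}$. Its symbol $\varphi$ Poisson commutes with all $Q^{(n)}$. Choose $n\geqslant1$ so that $\varphi$ depends only on $X^{(0)},\ldots,X^{(n-1)}$. Then $\{Q^{(n)},\varphi\}=0$ says that $\varphi$ is $\mathfrak I$-invariant. By Lemma~\ref{lem:classical} and induction on the filtration degree, our element is a polynomial in the $\bar\theta_m^{(r)}$, with $r\geqslant0$ or $r\geqslant1$ respectively. By Lemma~\ref{lem:lift}, each of the two centralizers is the completed polynomial algebra in the corresponding $\theta_m^{(r)}$. This proves (1). The image of $\z(\Mc^{crit})$ in $\Y^\circ$ contains the second centralizer and is commutative, so the two coincide.
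\end{proof}

Finally, we describe the center. Consider the completed polynomial algebras
$$
\Pc_n=\varprojlim_p\ \CC\big[h,\,x_m^{(r)},\,y^{(s)}:1\leqslant m\leqslant n,\ r\in\ZZ,\ s\geqslant0\big]\big/\big(h^p,\ x_m^{(r)}:r\leqslant-p\big),
$$
and put $\Delta(z)=h^{-1}(1-\ell_N(z))$.

\begin{thm}\label{thm:center}
\begin{enumerate}
\item The center of $\Y$ is $\CC[d^{(0)},d^{(1)},\ldots][[h]]$.
\item If $c=-N/2$, the assignments $x_m^{(r)}\mapsto\Theta_m^{(r)}$ and $y^{(s)}\mapsto d^{+(s)}$ define an isomorphism from $\Pc_N$ onto the center of $\wt\DY_c$.
\item If $c\neq-N/2$, the assignments $x_1^{(r)}\mapsto\Delta^{(r)}$ and $y^{(s)}\mapsto d^{+(s)}$ define an isomorphism from $\Pc_1$ onto the center of $\wt\DY_c$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemmas~\ref{lem:lift} and~\ref{lem:sdet}, it suffices to show that the center of $U(\y)$ is $\CC[\tr\bar b^{(s)}:s\geqslant0]$. Let $\varphi$ be the symbol of a central element. The smallest subspace of $\y=\mathfrak k\oplus\mathfrak b$ whose symmetric algebra contains $\varphi$ is a finite-dimensional ideal.

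A finite-dimensional ideal of $\mathfrak k$ consists of scalar matrices. Indeed, suppose that the traceless part of one of its elements has leading coefficient $A\neq0$, and choose $G$ with $[G,A]\neq0$. Then the brackets of this element with $Gt^n-G^tt^{-n}$ have unbounded degree.

So $\varphi$ is a polynomial in the scalar matrices of $\mathfrak k$, whose coefficients are invariants in the symmetric algebra of $\mathfrak b$. Such an invariant has weight zero, so it involves only diagonal matrices. It is killed by the root vectors, so it is a polynomial in the identity matrix. By the formulas for $\beta$, these scalar matrices span the same space as the $\tr\bar b^{(s)}$. The claim follows by induction on the filtration degree.

(2) and (3). The listed elements are central by Theorem~\ref{thm:FJMR} and Lemma~\ref{lem:sdet}. The maps are defined because $\Theta_m^{(r)}$ and $\Delta^{(r)}$ tend to zero as $r\to-\infty$. We have $\bar\Theta_1(z)=\bar\Delta(z)=\tr E(z)$ and, by \eqref{Phibar},
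$$
\bar d^{+(s)}=\tr\bar b^{(s)}+\tr E[-s]-\tr E[s]+\mathrm{const}.
$$
So, modulo $h$, an invertible change of variables replaces $\bar d^{+(s)}$ by $\tr\bar b^{(s)}$. We now check the hypotheses of Lemma~\ref{lem:lift}. Let $\zeta=(\zeta_p)\in\varprojlim(\UU_p\ot U(\y))$ be the reduction of a central element. By the proof of (1),
$$
\zeta_p\in\UU_p^{\mathfrak i}\ot\CC[\tr\bar b^{(s)}:s\geqslant0].
$$

Let $c=-N/2$. By Lemma~\ref{lem:Theta} and \eqref{bound}, the monomials in the $\bar\Theta_m^{(r)}$ with $r\geqslant-m(p-1)$ form a basis of $\UU_p^{\mathfrak i}$, and the other $\bar\Theta_m^{(r)}$ vanish in $\UU_p$. Passing to the inverse limit, we see that the map from $\Pc_N/h\Pc_N$ is injective and that its image contains $\zeta$.

Let $c\neq-N/2$. The map from $\Pc_1/h\Pc_1$ is injective by the Poincar\'e--Birkhoff--Witt theorem. For any $p'$, reduce $\zeta$ modulo the central elements $\tr E[n]$ with $n\geqslant p'$. Expand the result in monomials in the remaining $\tr E[n]$ and the $\tr\bar b^{(s)}$. The coefficients are central in the completed enveloping algebra of $\widehat{\mathfrak{sl}}_N$ at the level $2c$. At a noncritical level, this center consists of the scalars \cite[Prop.~4.3.9]{F}. So $\zeta$ lies in the image of $\Pc_1/h\Pc_1$.
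\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} L. Bagnoli, S. Ko\v{z}i\'{c}, \emph{Double Yangian and reflection algebras of the Lie superalgebra $\mathfrak{gl}_{M|N}$, II: Quantum currents}, arXiv:2608.12162.

\bibitem{BKZ} L. Bagnoli, S. Ko\v{z}i\'{c}, J. Zhang, \emph{Invariants of the extended twisted $h$-Yangian}, arXiv:2607.19127.

\bibitem{D} J. Ding, \emph{Spinor representations of $U_q(\widehat{\mathfrak{gl}}(n))$ and quantum boson-fermion correspondence}, Comm. Math. Phys. \textbf{200} (1999), 399--420.

\bibitem{DE} J. Ding, P. Etingof, \emph{The center of a quantum affine algebra at the critical level}, Math. Res. Lett. \textbf{1} (1994), 469--480.

\bibitem{DF} J. Ding, I. B. Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$}, Comm. Math. Phys. \textbf{156} (1993), 277--300.

\bibitem{EK} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, V: Quantum vertex operator algebras}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130.

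\bibitem{FJMR} L. Frappat, N. Jing, A. Molev, E. Ragoucy, \emph{Higher Sugawara operators for the quantum affine algebras of type $A$}, Comm. Math. Phys. \textbf{345} (2016), 631--657; arXiv:1505.03667.

\bibitem{F} E. Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem{FR} I. B. Frenkel, N. Yu. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem{K} S. Ko\v{z}i\'{c}, \emph{On the quantum affine vertex algebra associated with trigonometric $R$-matrix}, Selecta Math. (N.S.) \textbf{27} (2021), 45; arXiv:1908.06517.

\bibitem{KM} S. Ko\v{z}i\'{c}, A. Molev, \emph{Center of the quantum affine vertex algebra associated with trigonometric $R$-matrix}, J. Phys. A \textbf{50} (2017), 325201; arXiv:1611.06700.

\bibitem{KS} S. Ko\v{z}i\'{c}, M. Serti\'{c}, \emph{A note on constructing quasi modules for quantum vertex algebras from twisted Yangians}, arXiv:2210.12510.

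\bibitem{Li} H.-S. Li, \emph{$\phi$-coordinated quasi-modules for quantum vertex algebras}, Comm. Math. Phys. \textbf{308} (2011), 703--741.

\bibitem{MRS} A. I. Molev, E. Ragoucy, P. Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. \textbf{15} (2003), 789--822; arXiv:math/0208140.

\bibitem{RT} M. Ra\"{\i}s, P. Tauvel, \emph{Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math. \textbf{425} (1992), 123--140.

\bibitem{RS} N. Yu. Reshetikhin, M. A. Semenov-Tian-Shansky, \emph{Central extensions of quantum current groups}, Lett. Math. Phys. \textbf{19} (1990), 133--142.

\bibitem{Ry} L. Rybnikov, \emph{Uniqueness of higher Gaudin Hamiltonians}, Rep. Math. Phys. \textbf{61} (2008), 247--252; arXiv:math/0608588.

\bibitem{S} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

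\bibitem{T} D. V. Talalaev, \emph{The quantum Gaudin system}, Funct. Anal. Appl. \textbf{40} (2006), 73--77.

\bibitem{Z} H. Zhu, \emph{PBW bases and centralisers for the $q$-Onsager algebra}, arXiv:2607.10097.

\end{thebibliography}

\end{document}
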